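\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\w}{\widetilde}
\newcommand{\rd}{{\rm d}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}

\title[Formal principle with convergence]{Formal principle with convergence
via jets of parametrized rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang used Cartan connections to show that every formal equivalence of a
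general rational curve of Goursat type converges. We give a short elementary
proof. It rests on the fact that a parametrized rational curve is locally
determined by a finite jet at either $0$ or $\infty$, which lets convergence
propagate along the fibers of the two evaluation maps. No connection,
prolongation or normal form is needed. The proof applies without change to
every bracket-generating family of rational curves, and so it also establishes
Hwang's conjecture for these families.
\end{abstract}

\maketitle

\section{Introduction}\label{s.introduction}

Our subject is the following property of an embedded compact complex manifold.

\begin{definition}\label{d.FPC}
Let $(A/X)_\infty$ be the formal neighborhood of a compact complex submanifold
$A$ of a complex manifold $X$. The embedding $A\subset X$ satisfies \emph{the
formal principle with convergence} if every formal isomorphism
$\psi:(A/X)_\infty\to(\w A/\w X)_\infty$, whatever the embedding
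$\w A\subset\w X$, is induced by a biholomorphic map from a neighborhood of $A$
onto a neighborhood of $\w A$.
\end{definition}

A smooth rational curve with ample normal bundle has this property, by
Commichau--Grauert \cite{CG} and Hirschowitz \cite{Hi}. For a general curve
with semipositive normal bundle, Hwang \cite{Hw19} proved that formal
equivalence implies biholomorphic equivalence. A given formal isomorphism can
still diverge: the neighborhood of $C\times\{0\}$ in $X\times\C$ inherits all
formal automorphisms of $(\C,0)$. The following notions from \cite{Hw24} rule
out such examples.

\begin{definition}\label{d.sD}
A vector bundle $V\cong\bigoplus\sO(a_i)$ on $\BP^1$ is \emph{semipositive} if
all $a_i\ge0$, and \emph{positive} if all $a_i>0$. The summands with $a_i>0$
span a canonical subbundle $V^+$. Let $\sS(X)$ be the open subset of the Douady
space of $X$ formed by the smooth rational curves with semipositive normal
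bundle. It is a manifold with $T_{[C]}\sS(X)=H^0(C,N_{C/X})$. Put
$$\sD_{[C]}:=H^0(C,N^+_{C/X})\ \subset\ T_{[C]}\sS(X).$$
On a connected open subset $\sK\subset\sS(X)$, these subspaces form a vector
subbundle outside a proper closed analytic subset. This subbundle defines a
saturated coherent subsheaf $\sD$ of the tangent sheaf $\Theta_{\sK}$.
\end{definition}

\begin{definition}\label{d.Goursat}
Set $\p^0\sD=\sD$, and let $\p^{i+1}\sD$ be the saturated subsheaf generated by
$\p^i\sD$ and $[\p^i\sD,\p^i\sD]$. The family $\sK$ is
\emph{bracket-generating} if $\p^i\sD=\Theta_{\sK}$ for some $i$. Such a family
is \emph{of Goursat type} if $\p^i\sD$ has rank $i+2$ for
$0\le i\le\dim\sK-2$.
\end{definition}

The main result of \cite{Hw24} is the next theorem. Here and below,
\emph{general} means outside a proper closed analytic subset of $\sK$.

\begin{theorem}[Hwang]\label{t.Hwang}
The formal principle with convergence holds for a general member of any family
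of rational curves of Goursat type.
\end{theorem}

It applies, for instance, to general lines on a smooth cubic fourfold
\cite[Corollary 1.14]{Hw24}. Hwang's proof puts $\sD$ in Cartan's normal form,
attaches an ODE to the family, and invokes the canonical Cartan connection of
Doubrov--Komrakov--Morimoto \cite{DKM}. Convergence then comes from a theorem
of Kobayashi--Nomizu on affine connections.

Hong and Hwang \cite{HH} later treated bracket-generating families of compact
submanifolds of any dimension, assuming that two tangent maps of the universal
family are generically immersive. This assumption holds for rational curves
with normal bundle $\sO(1)^{r}\oplus\sO^{q}$, $r>0$, and in particular for
those of Goursat type. Their proof also goes through a canonical absolute
parallelism, which they obtain by extending Tanaka's prolongation to
nonconstant symbols.

We prove Theorem \ref{t.Hwang} without constructing any canonical geometric
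structure. The ranks of the sheaves $\p^i\sD$ play no role in the argument, so
we obtain the following statement, which is Conjecture 1.10 of \cite{Hw24}.
Theorem \ref{t.refined} below specifies which members are covered.

\begin{theorem}\label{t.main}
The formal principle with convergence holds for a general member of any
bracket-generating family of rational curves.
\end{theorem}

We know of no earlier proof in this generality. The immersivity assumption of
\cite{HH} fails when the normal bundle has a summand of degree at least $2$,
because the curve then moves with a point and a tangent direction fixed.

The proof takes place on the space $\sH$ of parametrized curves
$g:\BP^1\to X$, with its evaluation maps $e_0(g)=g(0)$ and
$e_\infty(g)=g(\infty)$. A formal isomorphism $\psi$ induces a formal map
$\varphi$ on $\sH$. We consider the holomorphic germs $\gamma$ in $\sH$ along
which all derivatives of $\varphi$ converge. There are three steps.
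\begin{itemize}
\item[(\textbf{J})] A curve is locally determined by a finite \emph{jet} at one
point. Hence convergence along $\gamma$ depends only on $e_0\circ\gamma$, and
likewise only on $e_\infty\circ\gamma$.
\item[(\textbf{B})] We may therefore enlarge $\gamma$ along the fibers of
either map. The \emph{brackets} of these fiber directions span $T\sH$, so we
arrive at a generically submersive $\gamma$.
\item[(\textbf{C})] By \emph{Cauchy's} estimates, a formal map converging along
a generically submersive germ is convergent.
\end{itemize}

The ingredients have the following sources. Lifting a formal isomorphism to
deformation spaces, and exploiting deformations that meet the given
submanifold, are ideas of Hirschowitz \cite{Hi}. The scheme of propagating the
convergence of all derivatives is borrowed from CR geometry, where
Baouendi--Ebenfelt--Rothschild \cite{BER} carry it out along Segre sets. See
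also Mir \cite{Mi}, and Merker \cite{Me} for its description by a pair of
foliations. Step (\textbf{B}) is the maximal rank proof of Chow's theorem, as
in Krener \cite{Kr}. Step (\textbf{C}) is a known result of Gabrielov \cite{Ga}
and Eakin--Harris \cite{EH}; we include a short proof, for which we claim no
novelty. What we add is the use of the pair $(e_0,e_\infty)$, for which
(\textbf{J}) takes the place of the reflection identities of CR geometry.
Beyond basic complex geometry, the only result we quote without proof is the
standard deformation theory in Theorem \ref{t.Douady}.

Mok has asked whether a special member of a family of Goursat type can violate
the formal principle with convergence (see \cite[Section 1]{Hw24}). We do not
settle this. By Theorem \ref{t.refined}, it can happen only where the brackets
of $\sD$ fail to span the tangent space.

\section{Formal maps and convergence along germs}\label{s.along}

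This section contains the facts on power series that we need. A \emph{formal
map} $u:(M,o)\to(M',o')$ between pointed complex manifolds is given, in local
coordinates, by a tuple of formal power series. A \emph{germ in} $(M,o)$ is a
holomorphic map germ $\gamma:(\C^N,0)\to(M,o)$, with $N$ arbitrary. Its
\emph{generic rank} is the largest rank of $\rd\gamma$ on a small ball about
$0$. This rank is attained on a dense open subset of the ball.

\begin{definition}\label{d.along}
A formal map $u$ on $(M,o)$ \emph{converges along} $\gamma$ if, in local
coordinates, the series $(\p^\alpha u)\circ\gamma$ converges for every
multi-index $\alpha$. The radius of convergence may depend on $\alpha$.
\end{definition}

By the chain rule, the choice of coordinates does not matter. Every formal map
converges along a constant germ, and a holomorphic map converges along every
germ.

\begin{lemma}\label{l.rules}
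Let $\gamma$ be a germ in $(M,o)$.
\begin{itemize}
\item[(i)] If the formal series $u_1,\dots,u_k$ converge along $\gamma$, then
so do their partial derivatives, and so does $h(u_1,\dots,u_k)$ for any $h$
holomorphic near $(u_1(o),\dots,u_k(o))$.
\item[(ii)] Let $\pi:(M,o)\to(Y,y)$ be a submersion and $v$ a formal map on
$(Y,y)$. Then $v\circ\pi$ converges along $\gamma$ if and only if $v$ converges
along $\pi\circ\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) follows from the chain rule. For (ii), take coordinates in which
$\pi(a,b)=a$. Then $\p_a^\alpha(v\circ\pi)=(\p^\alpha v)\circ\pi$, and all
derivatives of $v\circ\pi$ involving $b$ vanish.
\end{proof}

\begin{lemma}[\cite{Ga}, \cite{EH}]\label{l.EH}
Let $\gamma$ be a germ in $(\C^n,0)$ of generic rank $n$, and let $u$ be a
formal power series in $n$ variables. If $u\circ\gamma$ converges, then $u$
converges.
\end{lemma}

\begin{proof}
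Let $\gamma$ and $F:=u\circ\gamma$ be holomorphic on a ball $B\subset\C^N$
about $0$, with coordinates $\tau_1,\dots,\tau_N$. After renumbering,
$\Delta:=\det(\p\gamma_i/\p\tau_j)_{i,j\le n}$ is not identically zero. Where
$\Delta\ne0$, the functions
$$\gamma_1,\dots,\gamma_n,\tau_{n+1},\dots,\tau_N$$
are local coordinates. Let $\eta_1,\dots,\eta_n$ be the first $n$ coordinate
vector fields of this system. By Cramer's rule, each $\Delta\eta_i$ is
holomorphic on $B$. So $\eta^\alpha F=G_\alpha/\Delta^{k_\alpha}$ for some
$G_\alpha\in\sO(B)$ and $k_\alpha\ge0$.

The $\eta_i$ also act as derivations of $\C[[\tau]][\Delta^{-1}]$. Since
$\eta_i\gamma_j=\delta_{ij}$, we have
$\eta_i(v\circ\gamma)=(\p_iv)\circ\gamma$ for every formal series $v$. Hence
\begin{equation}\label{e.G}
G_\alpha=\Delta^{k_\alpha}\cdot\big((\p^\alpha u)\circ\gamma\big)
\quad\text{in }\C[[\tau]].
\end{equation}
In a complex line through $0$ on which $\Delta\not\equiv0$, choose a closed
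disc $D\subset B$ centered at $0$ such that $\Delta$ has no zero on
$D\setminus\{0\}$. Restricting \eqref{e.G} to this line shows that
$\eta^\alpha F|_{D\setminus\{0\}}$ extends holomorphically across $0$, with
value $\p^\alpha u(0)$.

Cover the circle $\p D$ by finitely many of the coordinate charts above.
Cauchy's estimates for $F$ in these charts give constants $A,R$, independent of
$\alpha$, with $|\eta^\alpha F|\le A\,\alpha!\,R^{|\alpha|}$ on $\p D$. By the
maximum principle, $|\p^\alpha u(0)|\le A\,\alpha!\,R^{|\alpha|}$. Thus $u$
converges.
\end{proof}

\section{Evaluation maps arising from rational curves}\label{s.evaluation}

Here we express the subspaces $\sD_{[C]}$ through two evaluation maps. We start
from the deformation theory of Douady \cite{Do} and Kodaira \cite{Ko}, applied
to graphs in $\BP^1\times X$.

\begin{theorem}\label{t.Douady}
For a complex manifold $X$, the holomorphic maps $\BP^1\to X$ form a complex
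space $\Hom(\BP^1,X)$ with a holomorphic evaluation map $e(g,t)=g(t)$. For any
complex space $S$, reduced or not, each holomorphic map $S\times\BP^1\to X$
equals $e\circ(h\times{\rm id})$ for a unique holomorphic map
$h:S\to\Hom(\BP^1,X)$. If $H^1(\BP^1,g^*TX)=0$, then $\Hom(\BP^1,X)$ is smooth
at $g$, with tangent space $H^0(\BP^1,g^*TX)$.
\end{theorem}

\begin{definition}\label{d.sH}
Let $\sH\subset\Hom(\BP^1,X)$ be the open subset of embeddings whose image has
semipositive normal bundle. Define holomorphic maps $\rho:\sH\to\sS(X)$ and,
for $p\in\BP^1$, $e_p:\sH\to X$ by
$$\rho(g)=[g(\BP^1)],\qquad e_p(g)=g(p).$$
\end{definition}

\begin{lemma}\label{l.sH}
The space $\sH$ is smooth, and the following hold at each $g\in\sH$.
\begin{itemize}
\item[(i)] The maps $\rho$ and $e_p$ are submersions.
\item[(ii)] $(\rd_g\rho)^{-1}(\sD_{\rho(g)})=\Ker\rd_ge_0+\Ker\rd_ge_\infty$.
\item[(iii)] Fix local coordinates at $p\in\BP^1$ and at $g(p)\in X$. For $m$
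large, the jet map
$$J:\ h\ \longmapsto\ \big(h(p),h'(p),\dots,h^{(m)}(p)\big),$$
defined for $h\in\sH$ near $g$, is an immersion at $g$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $E=g^*TX$ and consider the normal sequence
$$0\to\sO(2)\to E\to N\to0.$$
As $H^1(N(-1))=0$, we have $H^1(E(-1))=0$, so $E$ is semipositive. Therefore
$\sH$ is smooth at $g$ and $T_g\sH=H^0(E)$. The differential of $e_p$ is
$v\mapsto v(p)$, which is onto because $E$ is globally generated. The
differential of $\rho$ is the natural map $H^0(E)\to H^0(N)$, which is onto
because $H^1(\sO(2))=0$. This proves (i).

Let $P\subset E$ be the inverse image of $N^+$. The left side of (ii) is
$H^0(P)$. The quotient $E/P=N/N^+$ is trivial, so a section of $E$ that
vanishes somewhere lies in $H^0(P)$. Conversely, $P$ is an extension of $N^+$
by $\sO(2)$, so $H^1(P(-2))=0$ and $P$ is positive. A section of $\sO(a)$ with
$a>0$ is a binary form of degree $a$, hence the sum of a section vanishing at
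$0$ and one vanishing at $\infty$. This proves (ii).

Finally, $\Ker\rd_gJ$ consists of the sections of $E$ vanishing to order at
least $m+1$ at $p$. It is zero once $m$ is at least the degree of every summand
of $E$.
\end{proof}

\section{Formal map associated to a formal isomorphism}\label{s.lift}

We now carry out step (\textbf{J}). Fix $[C]\in\sS(X)$, a formal isomorphism
$\psi:(C/X)_\infty\to(\w C/\w X)_\infty$, and an isomorphism $f:\BP^1\to C$.
For $x\in C$, write $\psi_x:(X,x)\to(\w X,\psi(x))$ for the formal map obtained
by expanding $\psi$ at $x$. Objects attached to $\w X$ carry a tilde. Since
$\psi$ identifies the two normal bundles, $\w f:=\psi|_C\circ f$ belongs to
$\w\sH$.

\begin{lemma}[cf.\ \cite{Hi}]\label{l.lift}
There is a formal map $\varphi:(\sH,f)\to(\w\sH,\w f)$ such that, for every
$p\in\BP^1$,
\begin{equation}\label{e.lift}
\w e\circ(\varphi\times{\rm id})=\psi_{f(p)}\circ e
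\end{equation}
as formal maps on $(\sH\times\BP^1,(f,p))$. In particular,
\begin{equation}\label{e.point}
\w e_p\circ\varphi=\psi_{f(p)}\circ e_p.
\end{equation}
\end{lemma}

\begin{proof}
Let $S_k$ be the $k$-th infinitesimal neighborhood of $f$ in $\sH$. Since $e$
maps $\{f\}\times\BP^1$ into $C$, it maps $S_k\times\BP^1$ into the $k$-th
infinitesimal neighborhood of $C$. Composing with $\psi$ gives a holomorphic
map $S_k\times\BP^1\to\w X$. By Theorem \ref{t.Douady}, this map comes from a
unique $\varphi_k:S_k\to\w\sH$. By uniqueness, the $\varphi_k$ are compatible.
They define $\varphi$, and \eqref{e.lift} holds by construction.
\end{proof}

\begin{proposition}\label{p.jet}
Let $\gamma$ be a germ in $(\sH,f)$ and let $p\in\BP^1$. Then $\varphi$
converges along $\gamma$ if and only if $\psi_{f(p)}$ converges along
$e_p\circ\gamma$.
\end{proposition}

\begin{proof}
Put $x=f(p)$. If $\varphi$ converges along $\gamma$, then so does
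$\w e_p\circ\varphi=\psi_x\circ e_p$, by Lemma \ref{l.rules}(i). As $e_p$ is a
submersion, Lemma \ref{l.rules}(ii) shows that $\psi_x$ converges along
$e_p\circ\gamma$.

Conversely, suppose that $\psi_x$ converges along $e_p\circ\gamma$. By Lemma
\ref{l.rules}, every $(\p^\alpha\psi_x)\circ e_p$ converges along $\gamma$. Let
$\w J$ be the jet map of Lemma \ref{l.sH}(iii) on $(\w\sH,\w f)$ at $p$. Being
an immersion, it has a local holomorphic left inverse $\sigma$.
Differentiating \eqref{e.lift} in the coordinate $t$ of $\BP^1$ gives
$$\w J(\varphi(g))=\Big(\frac{\p^i}{\p t^i}\Big|_{t=p}\,
\psi_x\big(g(t)\big)\Big)_{0\le i\le m}$$
as formal series in $g$. By the chain rule, each entry on the right is a
polynomial in the components of $(\p^\alpha\psi_x)\circ e_p$, $|\alpha|\le m$,
and in those of the holomorphic maps $g\mapsto g^{(j)}(p)$, $j\le m$. So Lemma
\ref{l.rules}(i) shows that $\w J\circ\varphi$ converges along $\gamma$, and
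then that $\varphi=\sigma\circ\w J\circ\varphi$ does too.
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

We first state a pointwise version of the theorem.

\begin{definition}\label{d.generating}
A holomorphic vector field on an open subset of $\sS(X)$ is \emph{horizontal}
if its value at each point $y$ lies in $\sD_y$. A point $y\in\sS(X)$ is
\emph{generating} if the horizontal vector fields defined near $y$, together
with their iterated brackets, span $T_y\sS(X)$. This is an open condition.
\end{definition}

\begin{theorem}\label{t.refined}
If $[C]\in\sS(X)$ is a generating point, then $C\subset X$ satisfies the formal
principle with convergence.
\end{theorem}

\begin{proof}
Let $\psi$, $f$ and $\varphi$ be as in Section \ref{s.lift}. Among the germs in
$(\sH,f)$ along which $\varphi$ converges (the constant germ is one), choose
$\gamma$ of the largest generic rank $r$. We claim that $r=\dim_f\sH$.

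Let $p\in\{0,\infty\}$. Take coordinates $(a,b)$ on $\sH$, centered at $f$, in
which $e_p$ is the projection $(a,b)\mapsto a$. Write
$\gamma(\tau)=(a(\tau),b(\tau))$ and define a germ with additional variables
$s$ by
$$\gamma_p(\tau,s):=(a(\tau),\,b(\tau)+s).$$
Then $e_p(\gamma_p(\tau,s))=e_p(\gamma(\tau))$. Using Proposition \ref{p.jet}
in both directions, we see that $\varphi$ converges along $\gamma_p$. By the
choice of $\gamma$, the rank of $\rd\gamma_p$ is at most $r$ everywhere near
the origin. The image of $\rd\gamma_p$ at $(\tau,0)$ is
${\rm Im}\,\rd_\tau\gamma+\Ker\rd_{\gamma(\tau)}e_p$. Consequently
$$\Ker\rd_{\gamma(\tau)}e_p\subset{\rm Im}\,\rd_\tau\gamma$$
for all small $\tau$ at which $\rd\gamma$ has rank $r$.

Choose such a point $\tau_0$, so close to $0$ that $\rho(g_0)$ is a generating
point, where $g_0:=\gamma(\tau_0)$. By the constant rank theorem, $\gamma$ maps
a small neighborhood of $\tau_0$ onto an $r$-dimensional submanifold
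$W\subset\sH$. The inclusions for $p=0,\infty$ and Lemma \ref{l.sH}(ii) give
\begin{equation}\label{e.W}
(\rd_g\rho)^{-1}(\sD_{\rho(g)})\subset T_gW\quad\text{for all }g\in W.
\end{equation}
Since $\rho$ is a submersion, each horizontal vector field near $\rho(g_0)$
lifts to a vector field near $g_0$. By \eqref{e.W}, the lifts are tangent to
$W$, and hence so are their iterated brackets. These project to the
corresponding brackets on $\sS(X)$. Thus $\rd\rho$ maps $T_{g_0}W$ onto
$T_{\rho(g_0)}\sS(X)$. By \eqref{e.W}, $T_{g_0}W$ also contains
$\Ker\rd_{g_0}\rho$. So $T_{g_0}W=T_{g_0}\sH$, which proves the claim.

Now Lemma \ref{l.EH} shows that $\varphi$ converges. For any $p\in\BP^1$,
compose \eqref{e.point} with a local holomorphic section of $e_p$ through $f$.
It follows that $\psi_{f(p)}$ converges. So for each $x\in C$ there is a
holomorphic germ $\Psi_x$ with Taylor series $\psi_x$.

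It remains to glue these germs. In coordinates $(z,w)$ centered at $x$ with
$C=\{w=0\}$, write $\psi=\sum_\beta a_\beta(z)w^\beta$ and
$\Psi_x=\sum_\beta b_\beta(z)w^\beta$. All the coefficients are holomorphic on
one disc, and $a_\beta$ and $b_\beta$ have the same Taylor series at $0$. Hence
$a_\beta=b_\beta$, and the germ of $\Psi_x$ at each nearby $y\in C$ is
$\Psi_y$. As $C$ is compact, the $\Psi_x$ are the germs of a single holomorphic
map $\Psi$ on a neighborhood of $C$, and $\Psi$ induces $\psi$. This map is
locally biholomorphic along $C$ and sends $C$ bijectively onto $\w C$. It is
therefore biholomorphic on a smaller neighborhood.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t.main} and \ref{t.Hwang}]
Suppose that $\p^i\sD=\Theta_{\sK}$. Let $\sD'\subset\Theta_{\sK}$ be the
subsheaf generated by the iterated brackets of length at most $2^i$ of local
sections of $\sD$. By the Leibniz rule it is locally finitely generated, hence
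coherent. Saturation changes a coherent subsheaf only on a nowhere dense
analytic set, so $\sD'=\Theta_{\sK}$ on a dense open set. Thus the support of
$\Theta_{\sK}/\sD'$ is a proper closed analytic subset of $\sK$. Every point
outside this subset and the one in Definition \ref{d.sD} is generating, and
Theorem \ref{t.refined} applies to it. This proves Theorem \ref{t.main}, of
which Theorem \ref{t.Hwang} is a special case.
\end{proof}

\begin{remark}\label{r.refined}
Theorem \ref{t.refined} also contains the precise form of Theorem
\ref{t.Hwang} given in \cite[Theorem 5.2]{Hw24}. In a family of Goursat type
the normal bundles have degree $1$, so the spaces $\sD_{[C]}$ form a subbundle
of rank $2$ on all of $\sK$. The members treated in \cite{Hw24} are those near
which it has Cartan's normal form, that is, a frame
$$\xi=\frac{\p}{\p t}+\sum_{i=0}^{l-1}u_{i+1}\frac{\p}{\p u_i},
\qquad \frac{\p}{\p u_l}$$
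in some coordinates $(t,u_0,\dots,u_l)$. Since
$[\p/\p u_{i+1},\xi]=\p/\p u_i$, all these members are generating points.
\end{remark}

\end{document}
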